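\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\boldsymbol{\Lambda}}

\begin{document}

\title{Exact Criterion and Optimal Bound for the Dimer Momentum\\ in a Spin-Orbit Coupled Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the lowest dimer of two spin-1/2 fermions has a finite center-of-mass momentum, and how large this momentum can be. The results hold for every spin-orbit coupling linear in momentum, every Zeeman field and every $s$-wave scattering length. Unless the coupling can be gauged away, the canonical momentum along a principal axis is nonzero if and only if both the coupling and the field have a component along that axis. It then lies strictly between zero and twice the momentum of the single-atom ground state. The mechanical momentum, contrary to an earlier report, vanishes exactly. The upper bound is optimal: with oblate couplings the dimer momentum comes arbitrarily close to twice the recoil momentum, ten times the largest value computed for spherical coupling. For nearly spherical coupling, the momentum jumps discontinuously as the scattering length is varied. All statements are proved analytically.
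\end{abstract}

\maketitle

\section{Introduction}

Raman dressing has brought spin-orbit coupling (SOC) to ultracold Fermi gases \cite{Wang,Cheuk}, and Feshbach molecules have been formed in its presence \cite{Williams}. There are also proposals for couplings along all three axes \cite{Anderson1,Anderson2}. SOC changes even the two-body problem qualitatively. For example, when the single-particle minimum is a ring or a sphere, an arbitrarily weak attraction binds a dimer \cite{VS,YuZhai,Takei}.

Dong, Jiang, Hu and Pu \cite{Dong} discovered that a Zeeman field along the SOC direction moves the lowest dimer to a finite momentum $\bq_0$. They derived this for equal-weight Rashba-Dresselhaus SOC to first order in the detuning. Numerically they found $q_0$ of about $0.01k_r$ for that coupling, up to $0.05k_r$ for Rashba coupling and up to $0.2k_r$ for spherical coupling, where $k_r$ is the recoil momentum. They also reported a finite mechanical momentum. A closely related analysis is due to Shenoy \cite{Shenoy}. Later studies computed the bound states for particular couplings \cite{DJP,KS,Yang,Ebling}; see Ref.~\cite{Review} for a review. To our knowledge, three questions have remained open. Is a field along the SOC direction necessary, or can the dimer acquire momentum spontaneously, as it does in an altermagnetic model \cite{alter}? How large can the momentum be? Does it depend continuously on the interaction?

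In this paper we answer these questions for the general model of Ref.~\cite{Dong}. We give a necessary and sufficient condition for each component of $\bq_0$ to be nonzero, together with a bound that implies $q_0<2k_r$. We show that this bound cannot be improved, and that $\bq_0$ can be discontinuous in the scattering length. The main tool is an inequality stating that a dimer is less spin-polarizable, per atom, than a single atom in its ground state. We also show that $\bq_0$ is purely canonical: the ground dimer has no mechanical momentum.

Section II sets up the problem and gives the general theorem. Section III applies it to the Raman scheme used in experiments. Section IV treats other couplings, including those that saturate the bound, and Sec.~V concludes. The longer proofs are in the appendices.

\section{General Formalism}

We set $\hbar=m=1$ and consider atoms in three dimensions with the Hamiltonian
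\begin{equation}
\mathcal H_0=\frac{k^2}{2}+(V\bk+\bL)\cdot\boldsymbol\sigma ,\qquad V=\mathrm{diag}(v_x,v_y,v_z),\quad v_j\ge0 .
\end{equation}
By the singular value decomposition, any SOC linear in $\bk$ takes this form after a spin rotation and an orthogonal change of spatial axes. The recoil momentum is $k_r=\max_j v_j>0$. We call the SOC \emph{removable} if only one $v_j$ is nonzero and $\bL$ has no component perpendicular to that axis. In that case a spin-dependent gauge transformation eliminates it.

\subsection{Single-Particle Ground State}

The lower helicity branch is $E^-_\bk=k^2/2-\omega_\bk$, with $\omega_\bk=|V\bk+\bL|$. Let $\bk_0$ be a minimizer, $E_{\min}$ the minimum, and $\omega_0=\omega_{\bk_0}$. In Appendix~\ref{appA} we show that
\begin{equation}
\omega_0\ge k_r^2,\qquad (\omega_0-v_j^2)\,k_{0j}=v_j\Lambda_j,\qquad |\bk_0|\le k_r, \label{sp}
\end{equation}
and that for all $\bk$
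\begin{equation}
E^-_\bk-E_{\min}=\frac{(\omega_\bk-\omega_0)^2}{2\omega_0}+\frac12\sum_j\Big(1-\frac{v_j^2}{\omega_0}\Big)(k_j-k_{0j})^2 . \label{square}
\end{equation}
The minimum may be degenerate. By Eq.~(\ref{square}) all minimizers share the same $\omega_0$, and by Eq.~(\ref{sp}) they share the same $k_{0j}\neq0$ whenever $v_j\Lambda_j\neq0$.

\subsection{Two-Body Bound State}

Take two atoms with momenta $\bq/2\pm\bk$ and total energy $E$. We write $\epsilon_b=2E_{\min}-E$. As in Ref.~\cite{Dong}, a state counts as bound only if $\epsilon_b>0$, which we assume throughout. Define
\begin{equation}
\bp=V\bk,\qquad \bB=\bL+\tfrac12V\bq,\qquad \xi_0=\frac{q^2}{8}-\frac E2,\qquad \xi=\xi_0+\frac{k^2}{2}.
\end{equation}
With $\bS=(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$ and $\mathbf D=(\boldsymbol\sigma_1-\boldsymbol\sigma_2)/2$, the free two-body Hamiltonian minus $E$ equals $2A$, where
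\begin{equation}
A=\xi+\bp\cdot\mathbf D+\bB\cdot\bS .
\end{equation}
The contact interaction, with scattering length $a_s$, acts on the spin singlet $|0\rangle$. A bound state therefore has the wave function $\Psi(\bk)=A^{-1}|0\rangle$, and its energy obeys (Appendix~\ref{appA})
\begin{equation}
-\frac1{a_s}=\chi(\bq,E)\equiv F(\bB,\xi_0)\equiv-\sqrt{2\xi_0}+I(\bB,\xi_0), \label{sec}
\end{equation}
where
\begin{equation}
I=\frac1{4\pi^2}\int d^3k\,\Big(G-\frac1\xi\Big),\qquad
G=\langle0|A^{-1}|0\rangle=\frac{\xi(\xi^2-B^2)}{\xi^4-\xi^2(p^2+B^2)+(\bp\cdot\bB)^2}. \label{G}
\end{equation}
This is the bound-state equation of Ref.~\cite{Dong}, with $(\mathbf v\cdot\bk)^2$ there read as $\sum_jv_j^2k_j^2$. Evaluating Eq.~(\ref{square}) at $\bk=\bq/2$, where $\omega_\bk=B$, gives the useful identity
\begin{equation}
2\xi_0=\omega_0+\frac{B^2}{\omega_0}+\epsilon_b+\sum_j\Big(1-\frac{v_j^2}{\omega_0}\Big)\Big(\frac{q_j}2-k_{0j}\Big)^2 . \label{xi0}
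\end{equation}

Let $\bM=-\langle\bS\rangle$ be the polarization in the normalized state $\Psi$. The mechanical momentum is the mass times the sum of the two velocities $\partial\mathcal H_0/\partial\bk$, that is,
\begin{equation}
\bK=\bq-2V\bM .
\end{equation}
Put $Z=(4\pi^2)^{-1}\int d^3k\,\langle\Psi|\Psi\rangle>0$. Differentiating $A^{-1}$ gives
\begin{equation}
\frac{\partial F}{\partial\xi_0}=-Z,\qquad \frac{\partial F}{\partial B_j}=ZM_j,\qquad\text{hence}\qquad
\frac{\partial\chi}{\partial E}=\frac Z2,\qquad \nabla_\bq\chi=-\frac Z4\,\bK . \label{HF}
\end{equation}
Thus there is at most one bound state at each $\bq$, and its dispersion satisfies $\nabla_\bq E_\bq=\bK/2$. A \emph{ground dimer} is a bound state of lowest energy among all $\bq$.

\subsection{Momentum of the Ground Dimer}

A single atom in its ground state has polarization $-\langle\boldsymbol\sigma\rangle=(V\bk_0+\bL)/\omega_0$, so the ratio of its polarization to the field acting on it is $1/\omega_0$. The following inequality, proved in Appendix~\ref{appB}, compares the dimer with this value.

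\begin{proposition}
In any bound state, at any $\bq$, we have $M_j=0$ if $B_j=0$, and otherwise
\begin{equation}
0\le\frac{M_j}{B_j}<\frac1{\omega_0+\epsilon_b}. \label{pol}
\end{equation}
The left inequality is strict if $v_j>0$ and the SOC is not removable.
\end{proposition}

Our main result follows from it.

\begin{theorem}
Let $V\ne0$, $\bL$ and $a_s$ be arbitrary, and let a ground dimer have momentum $\bq_0$ and binding energy $\epsilon_b$.

(a) Its mechanical momentum vanishes: $\bK=0$.

(b) If $v_j\Lambda_j=0$, then $q_{0j}=0$. If the SOC is removable, then $\bq_0=0$.

(c) If $v_j\Lambda_j\neq0$ and the SOC is not removable, then
\begin{equation}
0<\frac{q_{0j}}{2k_{0j}}<\frac{\omega_0-v_j^2}{\omega_0-v_j^2+\epsilon_b}<1 . \label{main}
\end{equation}
In particular, $|\bq_0|<2k_r$.
\end{theorem}

\emph{Proof.} At a minimum $\nabla_\bq E_\bq=0$, which is (a). Hence
\begin{equation}
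q_{0j}=2v_jM_j,\qquad B_j=\Lambda_j+v_j^2M_j . \label{self}
\end{equation}
If $v_j=0$, then $q_{0j}=0$. Suppose $v_j>0$ and $\Lambda_j=0$. If $B_j$ were nonzero, we would have $M_j/B_j=1/v_j^2\ge1/\omega_0$, contradicting Eq.~(\ref{pol}). So $B_j=0$ and $q_{0j}=0$. For removable SOC, $\bp$ and $\bB$ are parallel and $G=\xi/(\xi^2-p^2)$. Then $\chi$ depends on $\bq$ only through $\xi_0$, and $\bq_0=0$. This proves (b).

In case (c), $B_j\ne0$, since $B_j=0$ would imply $M_j=0$ and then $\Lambda_j=0$. By Proposition 1, the ratio $R=B_j/M_j$ is finite and exceeds $\omega_0+\epsilon_b$. Equation (\ref{self}) gives $q_{0j}=2v_j\Lambda_j/(R-v_j^2)$. Dividing by $2k_{0j}=2v_j\Lambda_j/(\omega_0-v_j^2)$ yields Eq.~(\ref{main}). The last statement follows from $|\bk_0|\le k_r$. $\square$

Only stationarity was used, so the theorem also holds at every other stationary point of $E_\bq$ below $2E_{\min}$. Part (a) is a two-body instance of Bloch's theorem that a ground state carries no current \cite{Bohm}, which is familiar for the Fulde-Ferrell state \cite{FF}. Parts (b) and (c) rest on Eq.~(\ref{pol}). Part (b) is more than a symmetry statement, because symmetry alone would allow two degenerate minima at $\pm q_{0j}$.

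\section{Equal-Weight Rashba-Dresselhaus SOC}

In the Raman scheme, $V=\mathrm{diag}(0,0,k_r)$ and $\bL=(h,0,\delta)$, where $h$ is half the Raman coupling and $\delta$ is the detuning.

\subsection{Canonical Momentum}

The SOC is removable exactly when $h=0$. Theorem 1 therefore gives $\bq_0=q_0\hat z$, with
\begin{equation}
q_0\neq0\iff h\delta\ne0,\qquad\text{and then}\qquad
0<\frac{q_0}{\delta}<\frac{2k_r}{\omega_0-k_r^2+\epsilon_b}.
\end{equation}
This holds for all $h$, $\delta$ and $a_s$ at which a bound state exists.

The argument of Ref.~\cite{Dong} shows that $dE_q/dq$ at $q=0$ vanishes for $\delta=0$ and is nonzero to first order in $\delta$. It leaves open the possibility of a lower minimum elsewhere. The question is a real one, since for $\delta=0$ and $|h|<k_r^2$ the continuum reaches $2E_{\min}$ at $q=\pm2k_0$ as well as at $q=0$. Theorem 1 excludes such a minimum.

\subsection{Mechanical Momentum}

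Here $K_z=q+(N_\uparrow-N_\downarrow)k_r$, with $N_\sigma$ the spin populations. This is the laboratory-frame momentum as defined in Ref.~\cite{Dong}. By Theorem 1(a), its two terms cancel in the ground dimer:
\begin{equation}
(N_\uparrow-N_\downarrow)k_r=-q_0 .
\end{equation}
The value $K_z\approx2q_0$ reported in Ref.~\cite{Dong} is therefore incorrect. It is the value obtained if the second term is given the opposite sign. The canonical momenta found there are not affected by this correction.

Mechanical momentum can still be generated by a change of the interaction, which conserves $\bq$. Start from a ground dimer and increase $1/a_s$. Since $\chi$ increases with $E$, the level at $\bq=\bq_0$ moves continuously downward, away from the continuum, and $\epsilon_b\to\infty$ as $1/a_s\to+\infty$. Equation (\ref{pol}) then gives $\bM\to0$, so $\bK\to\bq_0$. An adiabatic sweep to the deep molecular side thus turns $\bq_0$ into a momentum that can be seen in time of flight. This conclusion holds for every type of SOC.

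\section{Other Types of SOC}

For any mixture of Rashba and Dresselhaus terms, $v_z=0$. Theorem 1 shows that a perpendicular field never produces a finite momentum, whereas for $v_xv_y\ne0$ any in-plane component does. For spherical SOC we may take $\bL$ along $z$, and $\omega_0=k_r^2+|\bL|$. Then $\bq_0$ is parallel to $\bL\neq0$, and $0<q_0<2k_r|\bL|/(|\bL|+\epsilon_b)$.

The largest momenta occur between these two cases. We now set $k_r=1$ and consider an oblate coupling in an axial field,
\begin{equation}
V=\mathrm{diag}(1,1,w),\qquad \bL=n\varepsilon\,\hat z,\qquad \varepsilon=1-w^2,\qquad 0<w<1,\quad 0<n<1. \label{oblate}
\end{equation}
Completing the square gives
\begin{equation}
E^-_\bk=-\frac{1+\varepsilon n^2}{2}+\frac{(\omega_\bk-1)^2}{2}+\frac\varepsilon2(k_z-wn)^2 .
\end{equation}
So $\omega_0=1$, and the minima form a ring of radius $\sqrt{1-n^2}$ in the plane $k_z=wn$. The field displaces the ring without lifting its degeneracy. Two atoms at opposite points of the ring have total momentum
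\begin{equation}
q_*=2wn .
\end{equation}

\subsection{Saturation of the Bound}

A ring of minima gives a logarithmically divergent pair propagator. This is the known mechanism of binding by Rashba SOC \cite{VS,YuZhai,Takei}. Here the divergence occurs at $q_*$ instead of at zero momentum.

\begin{theorem}
For the coupling (\ref{oblate}), a ground dimer exists at every value of $1/a_s$. Its momentum is $q_0\hat z$, with $0<q_0/q_*<\varepsilon/(\varepsilon+\epsilon_b)$. As $a_s\to0^-$,
\begin{equation}
\ln\epsilon_b=-\frac{2\sqrt{\varepsilon+w^2n^2}}{(1-n^2)\,|a_s|}+O(1),\qquad q_*-q_0=O(\sqrt{\epsilon_b}). \label{weak}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}. The ratio $q_{0z}/2k_{0z}$ thus tends to $1$ as $a_s\to0^-$, while Eq.~(\ref{main}) shows that it tends to $0$ as $a_s\to0^+$. Both ends of the interval in Theorem 1 are therefore sharp. Since $w$ and $n$ may be taken close to $1$,
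\begin{equation}
\sup_{V,\,\bL,\,a_s}\ \frac{|\bq_0|}{k_r}=2 .
\end{equation}
Moderate parameters already give large values. For $w=n=1/\sqrt2$, which corresponds to a field of about $0.71$ recoil energies, the limiting momentum is $k_r$. A momentum close to $q_*$ requires weak binding, and Eq.~(\ref{main}) shows that this cannot be avoided.

\subsection{Discontinuous Change of the Momentum}

When the coupling is nearly spherical, the dimer on the displaced ring competes with a dimer near $\bq=0$ that uses the whole, almost degenerate, sphere. The crossover between the two is a level crossing.

\begin{theorem}
Fix $0<n<1$ and $0<\theta<1/2$. For all sufficiently small $\varepsilon>0$, every ground dimer of the coupling (\ref{oblate}), at every $a_s$, is of one of two kinds:

(i) $q_0/q_*<\theta$, and $-\sqrt\varepsilon/a_s\le\arsinh(1/n)+2\theta$;

(ii) $q_0/q_*>1-\theta$, and $-\sqrt\varepsilon/a_s\ge\arsinh(1/n)-2\theta$.

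\noindent There is a scattering length $a_c$ at which ground dimers of both kinds coexist.
\end{theorem}

The proof is again in Appendix~\ref{appC}. As $\varepsilon\to0$, the jump in $q_0$ approaches $2nk_r$, and its position is
\begin{equation}
k_ra_c=-\frac{\sqrt\varepsilon}{\arsinh(1/n)}\,[1+o(1)].
\end{equation}
The size of the jump stays finite although the field $n\varepsilon$ tends to zero. In this limit the binding energy on branch (ii) is exponentially small in $1/\sqrt\varepsilon$.

\section{Conclusion}

We have characterized the momentum of the lowest dimer for all linear spin-orbit couplings, Zeeman fields and scattering lengths. Except for removable SOC, a component is nonzero exactly when the coupling and the field both act along that axis. It then lies strictly between zero and the value for two free atoms in their ground state. The resulting limit $2k_r$ is approached with oblate couplings, where the momentum can also change discontinuously. The ground dimer has no mechanical momentum, but a sweep of the interaction converts its canonical momentum into motion.

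The proofs apply to two atoms with a contact interaction and to states below $2E_{\min}$. Theorem 3 shows that the ground dimer need not be unique. We have not determined whether it is always unique for the Raman scheme with $\delta\ne0$. Whether the jump survives as a transition between two Fulde-Ferrell superfluids at finite density is also open.

\appendix

\section{BASIC EQUATIONS}\label{appA}

\emph{One atom.} Choose $j$ with $v_j>0$. If $\omega_0$ were zero, shifting $k_{0j}$ by $\tau$ would change the energy by $k_{0j}\tau+\tau^2/2-v_j|\tau|$, which is negative for a suitable small $\tau$. So $\omega_0>0$. With $\mathbf b=V\bk_0+\bL$, stationarity reads $\omega_0\bk_0=V\mathbf b$. Since $|\mathbf b|=\omega_0$, this gives the last two relations in Eq.~(\ref{sp}). Now write
\begin{equation}
E^-_\bk=\frac{(\omega_\bk-\omega_0)^2}{2\omega_0}-\frac{\omega_0}2+\Big[\frac{k^2}2-\frac{\omega_\bk^2}{2\omega_0}\Big].
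\end{equation}
The bracket is a quadratic polynomial in $\bk$ that is stationary at $\bk_0$. Expanding it about $\bk_0$ gives Eq.~(\ref{square}), whose right-hand side must be nonnegative.

Let $v_j>0$. If $b_j\ne0$, change $k_j$ so that $b_j\to-b_j$, which leaves $\omega_\bk=\omega_0$. If $b_j=0$, change $k_j$ by a small $\tau$, so that the first term of Eq.~(\ref{square}) is $O(\tau^4)$. In both cases we conclude that $1-v_j^2/\omega_0\ge0$. Hence $\omega_0\ge k_r^2$. This is the usual optimality condition for a quadratic function on a sphere \cite{MS}.

\emph{Two atoms.} The states $|j\rangle=D_j|0\rangle$ form an orthonormal basis of the triplet. The operator $\mathbf D$ connects only singlet to triplet, and $\bB\cdot\bS$ acts on a triplet vector $\mathbf t$ as $i\bB\times\mathbf t$. The triplet block of $A$ therefore has the eigenvalue $\xi$ along $\bB$ and the eigenvalues $\xi\pm B$ in the perpendicular plane. Eliminating it gives
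\begin{equation}
\frac1G=\xi-\frac{p_\parallel^2}{\xi}-\frac{\xi\,p_\perp^2}{\xi^2-B^2},
\end{equation}
where the components refer to $\bB$. This is Eq.~(\ref{G}). With $\bk=k\hat{\mathbf e}$, an equivalent form is
\begin{equation}
G=\frac1{\xi\,(1-\zeta\nu)},\qquad \zeta=\frac{k^2}{\xi^2-B^2},\qquad
\nu=|V\hat{\mathbf e}|^2-\frac{(V\hat{\mathbf e}\cdot\bB)^2}{\xi^2}. \label{Gzeta}
\end{equation}

For a contact interaction of bare strength $g$, the Schr\"odinger equation states that $A\Psi$ is a $\bk$-independent multiple of $|0\rangle$. Self-consistency requires $-1/g=\int d^3k\,(2\pi)^{-3}G/2$. We insert the standard relation $1/g=1/(4\pi a_s)-\int d^3k\,(2\pi)^{-3}k^{-2}$ and use $\int d^3k\,(1/\xi-2/k^2)=-4\pi^2\sqrt{2\xi_0}$. The result is Eq.~(\ref{sec}).

\section{PROOF OF THE POLARIZATION BOUND}\label{appB}

Let $\mathcal D$ be the set of pairs $(\bB,\xi_0)$ for which
\begin{equation}
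2\xi_0=W+\frac{B^2}{W}+\Gamma\qquad\text{for some } W\ge k_r^2 \text{ and }\Gamma>0 . \label{parab}
\end{equation}
This set is open, and it is preserved when any $B_j$ is reflected or reduced in modulus at fixed $\xi_0$. By Eq.~(\ref{xi0}), it contains all points with $\epsilon_b>0$. On $\mathcal D$ we have $\xi\ge\xi_0>B$, so $0\le\nu\le k_r^2$. Substituting $k^2=2(\xi-\xi_0)$ and Eq.~(\ref{parab}), we find
\begin{equation}
\xi^2-B^2=N+Wk^2,\qquad N=(\xi-W)^2+W\Gamma>0 . \label{N}
\end{equation}
Therefore
\begin{equation}
\zeta=\frac{k^2}{N+Wk^2}<\frac1W\le\frac1{k_r^2}. \label{zeta}
\end{equation}
It follows that $G\ge1/\xi>0$ and that $A$ is positive definite for all $\bk$. At large $k$ we have $\|A^{-1}\|=O(k^{-2})$ and $G-1/\xi=O(k^{-4})$, locally uniformly on $\mathcal D$. So $F$ is smooth and may be differentiated under the integral sign, which justifies Eq.~(\ref{HF}).

\begin{lemma}
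At fixed $\xi_0$, $F$ is even and convex in each $B_j$. If $v_j>0$, then $\partial^2F/\partial B_j^2>0$, unless $v_l=B_l=0$ for both $l\ne j$.
\end{lemma}

\emph{Proof.} By Eq.~(\ref{G}), $G$ is unchanged when $B_j$ and $k_j$ both change sign. This gives evenness. Next,
\begin{equation}
\frac{\partial^2F}{\partial B_j^2}=\frac1{2\pi^2}\int d^3k\,\langle S_j\Psi|A^{-1}|S_j\Psi\rangle\ge0 .
\end{equation}
Equality requires $S_j\Psi(\bk)=0$ for all $\bk$. The triplet part of $\Psi$ must then be $c\,\mathbf e_j$, where $\mathbf e_j$ is the unit vector along axis $j$ and $c$ depends on $\bk$. The triplet components of $A\Psi=|0\rangle$ become
\begin{equation}
-G\,\bp=c\,(\xi\,\mathbf e_j+i\bB\times\mathbf e_j).
\end{equation}
For $v_jk_j\ne0$, the $j$th component shows that $c$ is real and nonzero. The imaginary part then gives $\bB\times\mathbf e_j=0$, and the real part gives $\bp\parallel\mathbf e_j$. This holds for all $\bk$ with $k_j\neq0$, so $v_l=B_l=0$ for $l\ne j$. $\square$

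\begin{lemma}
Fix $W\ge k_r^2$ and $\Gamma>0$, and let $\xi_0$ depend on $\bB$ through Eq.~(\ref{parab}). Then $I(\bB,\xi_0)$ is nonincreasing in each $|B_j|$.
\end{lemma}

\emph{Proof.} Use $\xi$ as the radial variable, so that $d^3k=k\,d\xi\,d\hat{\mathbf e}$ with $k=\sqrt{2(\xi-\xi_0)}$. By Eq.~(\ref{Gzeta}),
\begin{equation}
I=\frac1{4\pi^2}\int_{\xi_0}^\infty\frac{d\xi}{\xi}\;k\,J(\zeta,\mathbf u),\qquad
J=\int d\hat{\mathbf e}\,\Big[\frac1{\hat{\mathbf e}^TC\hat{\mathbf e}}-1\Big]\ge0,
\end{equation}
where $C=1-\zeta V^2+\zeta\,\mathbf u\mathbf u^T$ and $\mathbf u=V\bB/\xi$. The function $J$ has two monotonicity properties.

First, $\hat{\mathbf e}^TC\hat{\mathbf e}=1-\zeta\nu$ with $\nu\ge0$. So $J$ is nondecreasing in $\zeta$ at fixed $\mathbf u$.

Second, $J$ is nonincreasing in each $|u_j|$ at fixed $\zeta<1/k_r^2$. To see this, we use the classical formula, valid for positive definite $C$,
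\begin{equation}
\int\frac{d\hat{\mathbf e}}{\hat{\mathbf e}^TC\hat{\mathbf e}}=2\pi\int_0^\infty\frac{ds}{\sqrt{s\,\det(C+s)}} .
\end{equation}
It follows by evaluating $\int d^3z\,|\mathbf z|^{-1}e^{-\mathbf z^TC\mathbf z}$ once in polar coordinates and once with $|\mathbf z|^{-1}=\int_0^\infty ds\,(\pi s)^{-1/2}e^{-sz^2}$. In our case
\begin{equation}
\det(C+s)=d_xd_yd_z\Big(1+\zeta\sum_l\frac{u_l^2}{d_l}\Big),\qquad d_l=1+s-\zeta v_l^2>0,
\end{equation}
which is nondecreasing in each $u_j^2$.

Now increase $|B_j|$, and denote the new quantities by primes. Then $\xi_0'>\xi_0$, so the range of integration shrinks. Fix $\xi\ge\xi_0'$. We have $k'<k$, while $N$ in Eq.~(\ref{N}) is unchanged. Equation (\ref{zeta}) then gives $\zeta'<\zeta$. Also $|u_j'|\ge|u_j|$, and the other components of $\mathbf u$ are unchanged. Hence
\begin{equation}
k'J(\zeta',\mathbf u')\le k'J(\zeta',\mathbf u)\le kJ(\zeta,\mathbf u).
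\end{equation}
Integration over $\xi$ proves the lemma. $\square$

\emph{Proof of Proposition 1.} Since $M_j=Z^{-1}\partial F/\partial B_j$, Lemma 1 shows that $M_j=0$ for $B_j=0$ and that $M_j/B_j\ge0$ otherwise. For $v_j>0$, the exceptional case of Lemma 1 has $v_l=0$ and $\Lambda_l=B_l=0$ for $l\ne j$, which is removable SOC. In all other cases the inequality is strict.

For the upper bound, let $B_j>0$; negative $B_j$ follows by evenness. Choose $W=\omega_0+\epsilon_b$. Equation (\ref{xi0}) shows that Eq.~(\ref{parab}) holds with $\Gamma\ge B^2(1/\omega_0-1/W)>0$. Differentiate $F=-\sqrt{2\xi_0}+I$ with respect to $B_j$ at fixed $W$ and $\Gamma$, so that $d\xi_0/dB_j=B_j/W$. Equation (\ref{HF}) and Lemma 2 give
\begin{equation}
Z\Big(M_j-\frac{B_j}{W}\Big)=\frac{dF}{dB_j}\le-\frac{B_j}{W\sqrt{2\xi_0}}<0 .
\end{equation}
This is the right inequality in Eq.~(\ref{pol}). $\square$

\emph{Existence of the ground dimer.} The function $I(0,\xi_0)$ decreases with $\xi_0$, because its integrand is $p^2/[\xi(\xi^2-p^2)]$. Lemma 2 with $W=\omega_0$, together with Eq.~(\ref{xi0}), therefore gives
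\begin{equation}
\chi(\bq,E)\le-\sqrt{q^2/4-E}+I\big(0,(\omega_0+\epsilon_b)/2\big).
\end{equation}
Consequently $\bar\chi(E)=\max_\bq\chi(\bq,E)$ is attained. It is continuous and strictly increasing for $E<2E_{\min}$, and it tends to $-\infty$ as $E\to-\infty$. A ground dimer thus exists if and only if $-1/a_s<\sup_E\bar\chi(E)$. Its energy $E_0$ solves $\bar\chi(E_0)=-1/a_s$ and is continuous in $1/a_s$. Its possible momenta are the maximizers of $\chi(\cdot,E_0)$.

\section{PROOFS FOR OBLATE SOC}\label{appC}

By Theorem 1, a ground dimer of the coupling (\ref{oblate}) has $\bq=tq_*\hat z$ with
\begin{equation}
0<t<\frac{\varepsilon}{\varepsilon+\epsilon_b}. \label{t}
\end{equation}
We may therefore restrict attention to $0\le t\le1$, and we write $\chi(t,E)$. Equation (\ref{xi0}) takes the form (\ref{parab}) with $W=1$ and
\begin{equation}
B=n(\varepsilon+w^2t)\in[nt,n],\qquad \Gamma=\epsilon_b+\varepsilon w^2n^2(1-t)^2 . \label{BG}
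\end{equation}
Throughout this appendix, $\alpha=-1/a_s$.

\emph{Comparison with zero field.} For $\bB=0$ and $2\xi_0=1+\Gamma$, let $\mu$ be the cosine of the polar angle of $\bk$. Then $G=\sum_\pm[(k\pm\sqrt{1-\varepsilon\mu^2})^2+\Gamma+\varepsilon\mu^2]^{-1}$. The radial integral is elementary, and $F$ equals
\begin{equation}
f(\Gamma)=\int_0^1d\mu\,\frac{1-\Gamma-2\varepsilon\mu^2}{\sqrt{\Gamma+\varepsilon\mu^2}}
=\frac{1}{\sqrt\varepsilon}\arsinh\sqrt{\frac\varepsilon\Gamma}-\sqrt{\Gamma+\varepsilon}.
\end{equation}
Lemma 2 bounds $\chi$ from above by the zero-field value at the same $\Gamma$. Lemma 1 bounds it from below by the zero-field value at the same $\xi_0$. At $t=0$ we have $2\xi_0=1+\varepsilon n^2+\epsilon_b$. Hence
\begin{equation}
\chi(t,E)\le f(\Gamma),\qquad \chi(0,E)\ge f(\varepsilon n^2+\epsilon_b). \label{compare}
\end{equation}

\emph{Logarithmic singularity.} Let $Q_1=\varepsilon+w^2B^2$. We claim that for $0<\Gamma\le(1-n^2)/2$,
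\begin{equation}
\chi(t,E)=L(B)\ln\frac1\Gamma+O(1),\qquad L(B)=\frac{1-B^2}{2\sqrt{Q_1}}, \label{log}
\end{equation}
where the error is bounded in terms of $n$ and a positive lower bound on $Q_1$ only.

To prove this, set $N=(\xi-1)^2+\Gamma$, $Q=\varepsilon+w^2B^2/\xi^2\le1$ and $k=\sqrt{2(\xi-\xi_0)}$. Then $G=(\xi^2-B^2)/[\xi(N+Qk_z^2)]$. Using $d^3k=2\pi\,d\xi\,dk_z$ with $|k_z|\le k$, we obtain
\begin{equation}
I=\frac1\pi\int_{\xi_0}^\infty\frac{d\xi}{\xi}\left[\frac{\xi^2-B^2}{\sqrt{NQ}}\arctan\Big(k\sqrt{\frac QN}\Big)-k\right].
\end{equation}
Put $\ell=(1-n^2)/8$, so that $1/2\le\xi_0\le1-2\ell$. Because $\xi^2-B^2=N+k^2$ and $0\le Q\le1$, the bracket lies between $0$ and $k^3/N\le(2\xi)^{3/2}/(\xi-1)^2$. The region $|\xi-1|>\ell$ therefore contributes $O(1)$.

For $|\xi-1|\le\ell$ we have $k^2\ge2\ell$ and $Q\ge Q_1/4$. Since $0<\pi/2-\arctan z<1/z$ for $z>0$, replacing the arctangent by $\pi/2$ costs $O(1)$. Since $|\xi-1|\le\sqrt N$, replacing $(\xi^2-B^2)/(\xi\sqrt Q)$ by its value at $\xi=1$ also costs $O(1)$. What remains is $L(B)\int_{1-\ell}^{1+\ell}d\xi/\sqrt N=2L(B)\arsinh(\ell/\sqrt\Gamma)$. This proves Eq.~(\ref{log}).

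\emph{Proof of Theorem 2.} Here $\varepsilon$ is fixed and $Q_1\ge\varepsilon$. At $t=1$ we have $B=n$ and $\Gamma=\epsilon_b$, so $\chi(1,E)\to+\infty$ as $\epsilon_b\to0$. A ground dimer therefore exists for every $\alpha$, and it obeys Eq.~(\ref{t}).

Let $\alpha\to+\infty$. For a ground dimer, $\alpha=\chi(t,E_0)\le f(\Gamma)$, which forces $\Gamma\to0$. By Eq.~(\ref{BG}), $1-t$ and $n-B$ are $O(\sqrt\Gamma)$. Equation (\ref{log}) then gives
\begin{equation}
\alpha=L(n)\ln(1/\Gamma)+O(1).
\end{equation}
Since the ground dimer maximizes $\chi$, we also have
\begin{equation}
\alpha\ge\chi(1,E_0)=L(n)\ln(1/\epsilon_b)+O(1).
\end{equation}
Together with $\epsilon_b\le\Gamma$, these relations show that $\Gamma/\epsilon_b$ stays bounded. Hence $\ln\epsilon_b=-\alpha/L(n)+O(1)$ and $1-t=O(\sqrt{\epsilon_b})$, which is Eq.~(\ref{weak}). $\square$

\emph{Proof of Theorem 3.} Below, $c_1,c_2,c_3$ are positive constants that depend only on $n$ and $\theta$, and $\varepsilon$ is sufficiently small.

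Suppose first that a ground dimer has $t<\theta$. Then $\Gamma\ge\varepsilon w^2n^2(1-\theta)^2$. We use Eq.~(\ref{compare}) and the inequality $\arsinh(cz)\le\arsinh z+\ln c$ for $c\ge1$ and $z>0$. This gives
\begin{equation}
\sqrt\varepsilon\,\alpha\le\arsinh(1/n)-\ln w-\ln(1-\theta).
\end{equation}
Since $-\ln(1-\theta)<2\theta$ and $w\to1$, the dimer is of kind (i).

Suppose next that $t\ge\theta$. Equation (\ref{t}) gives $\epsilon_b<\varepsilon/\theta$, so $\Gamma\le\varepsilon(1+1/\theta)$. Also $Q_1\ge n^2\theta^2$, so Eq.~(\ref{log}) holds uniformly in $\varepsilon$. Using the maximality of $\chi(t,E_0)$ and Eq.~(\ref{compare}), we find
\begin{equation}
c_1\ln\frac1\Gamma\ \ge\ \chi(t,E_0)=\alpha\ \ge\ f(\varepsilon n^2+\epsilon_b)\ \ge\ \frac{c_2}{\sqrt\varepsilon}.
\end{equation}
Thus $\Gamma\le e^{-c_3/\sqrt\varepsilon}$. By Eq.~(\ref{BG}), both $\epsilon_b/\varepsilon$ and $1-t$ tend to zero with $\varepsilon$, uniformly in $\alpha$. In particular $t>1-\theta$, and
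\begin{equation}
\sqrt\varepsilon\,\alpha\ge\sqrt\varepsilon\,f(\varepsilon n^2+\epsilon_b)=\arsinh(1/n)-o(1).
\end{equation}
The dimer is therefore of kind (ii).

Finally, fix $\varepsilon$. Consider the set of $\alpha$ that admit a ground dimer with $t\le\theta$, and the set of $\alpha$ that admit one with $t\ge1-\theta$. Both are closed, because $E_0$ and $\chi$ are continuous and $t$ ranges over a compact interval. Together they cover the real line. The first contains all sufficiently negative $\alpha$, and the second all sufficiently positive $\alpha$. Since the real line is connected, the two sets intersect. Any common point gives the required $a_c$. $\square$

\begin{thebibliography}{99}

\bibitem{Wang} P. Wang, Z.-Q. Yu, Z. Fu, J. Miao, L. Huang, S. Chai, H. Zhai, and J. Zhang, Phys. Rev. Lett. {\bf 109}, 095301 (2012).

\bibitem{Cheuk} L. W. Cheuk, A. T. Sommer, Z. Hadzibabic, T. Yefsah, W. S. Bakr, and M. W. Zwierlein, Phys. Rev. Lett. {\bf 109}, 095302 (2012).

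\bibitem{Williams} R. A. Williams, M. C. Beeler, L. J. LeBlanc, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Phys. Rev. Lett. {\bf 111}, 095301 (2013).

\bibitem{Anderson1} B. M. Anderson, G. Juzeli\=unas, V. M. Galitski, and I. B. Spielman, Phys. Rev. Lett. {\bf 108}, 235301 (2012).

\bibitem{Anderson2} B. M. Anderson, I. B. Spielman, and G. Juzeli\=unas, Phys. Rev. Lett. {\bf 111}, 125301 (2013).

\bibitem{VS} J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B {\bf 83}, 094515 (2011).

\bibitem{YuZhai} Z.-Q. Yu and H. Zhai, Phys. Rev. Lett. {\bf 107}, 195305 (2011).

\bibitem{Takei} S. Takei, C.-H. Lin, B. M. Anderson, and V. Galitski, Phys. Rev. A {\bf 85}, 023626 (2012).

\bibitem{Dong} L. Dong, L. Jiang, H. Hu, and H. Pu, Phys. Rev. A {\bf 87}, 043616 (2013); arXiv:1211.1700.

\bibitem{Shenoy} V. B. Shenoy, Phys. Rev. A {\bf 88}, 033609 (2013).

\bibitem{DJP} L. Dong, L. Jiang, and H. Pu, New J. Phys. {\bf 15}, 075014 (2013).

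\bibitem{KS} D. M. Kurkcuoglu and C. A. R. S\'a de Melo, Phys. Rev. A {\bf 93}, 023611 (2016).

\bibitem{Yang} S. Yang, F. Wu, W. Yi, and P. Zhang, arXiv:1905.10735.

\bibitem{Ebling} U. Ebling, U. Z\"ulicke, and J. Brand, arXiv:2112.09336.

\bibitem{Review} J. Zhang, H. Hu, X.-J. Liu, and H. Pu, arXiv:1411.3043.

\bibitem{alter} H. Hu, Z. Liu, J. Wang, and X.-J. Liu, arXiv:2601.12905.

\bibitem{Bohm} D. Bohm, Phys. Rev. {\bf 75}, 502 (1949).

\bibitem{FF} P. Fulde and R. A. Ferrell, Phys. Rev. {\bf 135}, A550 (1964).

\bibitem{MS} J. J. Mor\'e and D. C. Sorensen, SIAM J. Sci. Stat. Comput. {\bf 4}, 553 (1983).

\end{thebibliography}

\end{document}
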